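# One reference row suffices: a short proof of the Li–Nakos phase retrieval theorem, for all complex signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nakos recover a complex signal with the $\ell_\infty/\ell_2$ guarantee, in sublinear time, from $O((k/\eta)\log n)$ phaseless measurements. They assume that the phases of its large entries lie in a known $\eta$-separated set. We replace their phase analysis by one exact identity. This removes both the assumption and the dependence on $\eta$. We also give a short proof of the heavy-hitters result that they use as a black box.

## 1. Results and background

Let $n\ge2$ and $1\le k\le n$. For $x\in\mathbb C^n$, let $x_{-k}$ be $x$ with its $k$ entries of largest modulus set to zero. We want a random matrix $\Phi$ and a deterministic decoder that turns the entrywise moduli $|\Phi x|$ into a vector $\hat x$ with

$$
\min_\theta\|x-e^{i\theta}\hat x\|_\infty\le \tau,\qquad\text{where }\tau=\frac{\|x_{-k}\|_2}{\sqrt k}. \tag{1}
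$$

Throughout, $c$ is an arbitrary fixed positive integer, implied constants may depend on $c$, and logarithms are binary. As in [LN], measurements are exact, hash functions are fully random, and the decoder can look up the random choices that define $\Phi$. An arithmetic operation, comparison, rounding or lookup takes one step. Vectors are output as lists of nonzero entries.

### Previous results

The main theorem of Li and Nakos [LN, Theorem 2] achieves (1) with probability $1-1/\operatorname{poly}(n)$, using $O((k/\eta)\log n)$ rows and time $O(k/\eta+k\operatorname{polylog}n)$. It requires the phases of the large entries to lie in a known "$\eta$-distinct" set $P$. This is a set of angles at least $\eta\le\pi$ apart, with a further condition on its rotations. They leave general complex signals as an open problem. I know of no later simplification or removal of this assumption.

Earlier, Nakos [N] obtained a constant-factor $\ell_2/\ell_2$ guarantee for real signals with $O(k\log n)$ rows. Iwen, Viswanathan and Wang [IVW2] obtained a weaker guarantee for complex signals with $O(k\log^5n)$ rows. For exactly $k$-sparse signals, $O(k)$ rows and time $O(k\log k)$ suffice ([CBJC] and [LN, Theorem 1]).

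### What is new

**Theorem A.** *There are a random complex matrix $\Phi$ with $O(k\log n)$ rows and a deterministic decoder running in time $k\operatorname{polylog}n$ such that, for every $x\in\mathbb C^n$, the output on $|\Phi x|$ satisfies (1) with probability at least $1-n^{-c}$.*

This contains [LN, Theorem 2] for every $P$ and $\eta$, and settles the open case.

Li and Nakos add a random reference value to each hash bucket and estimate its angle with *one coordinate* in that bucket. The rest of the bucket acts as noise. Their proof therefore needs three perturbation lemmas for the law of cosines, two-sided bounds on the size of the reference, a trimming step, circular medians, and rounding to $P$. It also needs a separate algorithm for the case where the reference vanishes.

We compare the reference with the *whole bucket*, whose modulus can be measured exactly. There is then no error to analyse, and the size of the reference is irrelevant. All of those steps are replaced by Lemma 1.

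Section 2 proves Theorem A from the heavy-hitters result of Larsen, Nelson, Nguyen and Thorup [LNNT], which [LN] also imports. Section 2 alone thus replaces the proof in [LN].

Section 3 proves that imported result as well, in the form needed here, so no sparse recovery or phase retrieval theorem is assumed. The new step there is Lemma 5, which replaces the cluster-preserving clustering algorithm of [LNNT] by one semidefinite program and an exchange argument. We do not reprove the streaming guarantees of [LNNT], such as its bound on stored randomness. Section 4 derives strengthened forms of the two other results of [LN].

### Credit for ideas

Phase recovery by polarization is classical; see [ABFM]. Composing phase retrieval with linear sparse recovery is due to [IVW1] and [YPB], and [YPB] uses a common reference measurement. Our version makes the recovered global phase independent of the linear sketch, so guarantees for a fixed signal transfer unchanged.

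Lemma 2 is a form of Count-Sketch [CCF]. The encoding in Section 3 follows [GLPS] and [LNNT]. The rounding in Lemma 5 follows the algorithm for unique games on expanders [AKKSTV]. Such algorithms were applied to list decoding in [DHKLT].

## 2. Proof of Theorem A

### 2.1 One reference row restores linearity

**Lemma 1.** *Let $A$ be an $m\times n$ matrix, and let $\gamma$ be a uniformly random row vector in $[0,1]^n$. Let $\Phi$ have the $3m+1$ rows*

$$
\gamma,\qquad\text{and}\qquad a,\quad a+\gamma,\quad a+i\gamma\quad\text{for each row $a$ of $A$.}
$$

*For every $x\in\mathbb C^n$, with probability one we can compute $A(\omega x)$ from $|\Phi x|$ in time $O(m)$. Here $|\omega|=1$, and $\omega$ depends only on $\gamma$ and $x$.*

*Proof.* Put $\rho=\gamma x$. If $|\rho|=0$, return zero. This is correct when $x=0$ and has probability zero when $x\ne0$.

Otherwise put $\omega=\bar\rho/|\rho|$. For each entry $z=ax$ of $Ax$,

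$$
\begin{aligned}
|z+\rho|^2-|z|^2-|\rho|^2&=2\operatorname{Re}(z\bar\rho),\\
|z+i\rho|^2-|z|^2-|\rho|^2&=2\operatorname{Im}(z\bar\rho).
\end{aligned}
$$

Every modulus on the left is measured, so we obtain $z\bar\rho/|\rho|=a(\omega x)$. ∎

### 2.2 Count-Sketch

We use the following union bound. Among at most $M$ independent events, each of probability at most $p\le1$,

$$
\Pr[\text{at least $r$ occur}]\le 2^Mp^r. \tag{2}
$$

Fix $x$ and put $t=\tau/2$. Give coordinate $\ell$ the *weight* $w_\ell=\min\{1,|x_\ell|^2/t^2\}$. If $t=0$, let $w_\ell$ be the indicator of $x_\ell\neq0$. Write $w(S)=\sum_{\ell\in S}w_\ell$. The $k$ largest coordinates contribute at most $k$, and the others at most $4k$, so

$$
w([n])\le5k.
$$

Let $s:[n]\to\Sigma$ assign labels from a finite set to the coordinates. A *round* chooses a uniformly random map $f:\Sigma\to[160k]$ and independent random signs $\xi_1,\dots,\xi_n$. It takes the $160k$ linear measurements

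$$
\sum_{\ell:\ f(s(\ell))=b}\xi_\ell x_\ell,\qquad b\in[160k].
$$

Write $y(\sigma)$ for the measurement with $b=f(\sigma)$. This section needs only $s(\ell)=\ell$; general labels are used in Section 3.

**Lemma 2.** *Fix a label $\sigma$ and a coordinate $\ell$. Suppose the coordinates other than $\ell$ that have label $\sigma$ have total weight at most $1/32$. Then, with probability at least $1-2^{-R}$, more than half of $R$ independent rounds satisfy*

$$
\bigl|\,y(\sigma)-\xi_\ell x_\ell\,\mathbf 1[s(\ell)=\sigma]\,\bigr|\le t .
$$

*Proof.* The difference is $\sum_{\ell'\in S}\xi_{\ell'}x_{\ell'}$. Here $S$ consists of the coordinates in the hypothesis, together with the coordinates of other labels that land in bucket $f(\sigma)$. Hence

$$
\mathbb E\,w(S)\le\frac1{32}+\frac{5k}{160k}=\frac1{16}.
$$

Given $S$, the round fails with probability at most $w(S)$. This is trivial if $w(S)\ge1$. If $w(S)<1$, the signed sum has second moment $t^2w(S)$, so it vanishes when $t=0$, and Markov's inequality applies when $t>0$.

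Each round thus fails with probability at most $1/16$. By (2), at least half fail with probability at most $2^R16^{-R/2}=2^{-R}$. ∎

### 2.3 The decoder

Call $\ell$ *heavy* if $|x_\ell|>\tau$.

**Proposition 3.** *There are a random real matrix $A_1$ with $O(k\log n)$ rows and a deterministic algorithm that computes a list $L\subseteq[n]$ from $A_1x$ in time $k\operatorname{polylog}n$. For every $x\in\mathbb C^n$, with probability at least $1-n^{-c}$, the list contains every heavy coordinate.*

For real $x$ this is the main result of [LNNT]. Applying it with parameter $2k$ to $\operatorname{Re}x$ and $\operatorname{Im}x$ gives the complex case. Section 3 gives a direct proof.

*Proof of Theorem A.* Let $A$ consist of $A_1$, with $c+1$ in place of $c$, and $R$ rounds with labels $s(\ell)=\ell$. Take $R$ to be the least odd integer that is at least $(c+2)\log n$.

Suppose first that we are given $Ax$. Compute $L$. For each $\ell\in L$, let $\hat x_\ell$ be the median of $\xi_\ell y(\ell)$ over the rounds, taking real and imaginary parts separately. Set $\hat x_\ell=0$ outside $L$. This uses $O(k\log n)$ rows and time $k\operatorname{polylog}n$.

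With probability at least $1-2n^{-c-1}\ge1-n^{-c}$, the list contains every heavy coordinate and the conclusion of Lemma 2 holds for every $\sigma=\ell\in[n]$. The error is then at most $\sqrt2\,t\le\tau$ on $L$, and at most $\tau$ outside $L$.

Now form $\Phi$ from $A$ by Lemma 1, with $\gamma$ independent of $A$, and run this decoder on $A(\omega x)$. Conditional on $\gamma$, the vector $\omega x$ is fixed and has the same $\tau$ as $x$. Hence $\|\omega x-\hat x\|_\infty\le\tau$ with probability at least $1-n^{-c}$, which gives (1). ∎

## 3. A direct proof of Proposition 3

We cut a codeword for each index into pieces short enough to find by exhaustive search. Each piece also carries pointers to a few other pieces of the same codeword. Lemma 4 shows that most pieces of a heavy index are found, and Lemma 5 reassembles them.

We use three standard tools.

* **Expanders** [HLW, Section 8]. There is an absolute integer $\kappa\ge1$ with the following property. For every perfect square $N$, there is an explicit simple graph $F$ on $[N]$, of maximum degree at most $8$, such that all Euclidean vectors $u_1,\dots,u_N$ satisfy
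$$
\frac1N\sum_{j,j'\in[N]}\|u_j-u_{j'}\|^2\le\kappa\sum_{jj'\in F}\|u_j-u_{j'}\|^2. \tag{3}
$$
This is the spectral gap of the Margulis–Gabber–Galil graph. Deleting loops and repeated edges changes only the constant.

* **Reed–Solomon decoding** [WB]. Let $q\ge N$ be prime. A polynomial over $\mathbb F_q$ of degree less than $N/3$ can be recovered in time $\operatorname{poly}(q)$ from its values at $1,\dots,N$, even if up to $N/3$ of them are wrong.

* **Semidefinite programming** ([GLS]; see [dKV, Theorem 1.1]). Consider a rational semidefinite program with equality constraints. Suppose that, within the affine space of those constraints, the feasible set lies between two balls of known radii about a known rational point. Then a feasible point within $\delta$ of the optimal value can be found deterministically, in time polynomial in the size of these data and $\log(1/\delta)$.

### 3.1 The matrix

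We may assume that $n$ exceeds a large constant, since otherwise we output $L=[n]$. Put $\alpha=1/(528\kappa)$, and choose a prime $q\in[\log^3n,\,2\log^3n]$. Let $N$ be the least perfect square with

$$
q^{\alpha N/4}\ge n^{c+2}.
$$

Then $N=\Theta(\log n/\log q)$. In particular, $N\le q$, $2^N=n^{o(1)}$, and $q^{N/3}\ge n$.

Associate with $\ell\in[n]$ the polynomial $p_\ell$ over $\mathbb F_q$ whose coefficients are the base-$q$ digits of $\ell-1$. Its degree is less than $N/3$.

Independently and uniformly, give each coordinate a *tag* $g(\ell)\in[k]$ and, in each *layer* $j\in[N]$, a *name* $h_j(\ell)\in\mathbb F_q$. Its *message* in layer $j$ is

$$
\mu_j(\ell)=\Bigl(p_\ell(j),\ \bigl(h_{j'}(\ell)\bigr)_{j':\,jj'\in F}\Bigr).
$$

Each layer has at most $q^9$ possible messages.

Let $R$ now be the least odd integer that is at least $10\log q$. For each layer $j$, the matrix $A_1$ contains $R$ independent rounds with the labels

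$$
s_j(\ell)=\bigl(g(\ell),h_j(\ell),\mu_j(\ell)\bigr)\in[k]\times\mathbb F_q\times\mathbb F_q^{1+\deg j}.
$$

It has $160kNR=O(k\log n)$ rows.

### 3.2 Finding most messages

The *score* of a label $\sigma$ in a layer is the median of $|y(\sigma)|$ over that layer's rounds. For each tag $a$, layer $j$ and name $b$, let $T_a(j,b)$ be the message $\mu$ for which $(a,b,\mu)$ has the highest score. Break ties by a fixed rule. Exhaustive search computes all $k$ tables $T_a$ in time $k\operatorname{poly}(q)$.

**Lemma 4.** *Let $\ell$ be heavy. With probability at least $1-n^{-c-1}$,*

$$
T_{g(\ell)}\bigl(j,h_j(\ell)\bigr)=\mu_j(\ell) \tag{4}
$$

*holds in all but at most $\alpha N$ layers $j$.*

*Proof.* We reveal the tags, then the names, then the rounds.

*Tags.* Let $G$ be the set of other coordinates with the same tag as $\ell$. Since $2^w\le1+w$ on $[0,1]$,

$$
\mathbb E\,2^{w(G)}\le\prod_{\ell'}(1+w_{\ell'}/k)\le e^5 .
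$$

So $w(G)\le\sqrt q/32$, except with probability $e^52^{-\sqrt q/32}\le n^{-c-2}$. Fix such tags.

*Names.* Call layer $j$ *crowded* if the members of $G$ that have name $h_j(\ell)$ in that layer have total weight more than $1/32$. The layers are crowded independently. By Markov's inequality, each is crowded with probability at most $32w(G)/q\le q^{-1/2}$. By (2), fewer than $\alpha N/2$ are crowded, except with probability $2^Nq^{-\alpha N/4}$. Fix such names.

*Rounds.* In an uncrowded layer, Lemma 2 applies to $\ell$ and each label $(g(\ell),h_j(\ell),\mu)$. Its conclusion holds for all of them except with probability $q^92^{-R}\le1/q$. In that case the true label scores at least $|x_\ell|-t>t$ and the others score at most $t$, so (4) holds. Different layers use independent rounds. By (2), fewer than $\alpha N/2$ uncrowded layers fail, except with probability $2^Nq^{-\alpha N/2}$.

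The total failure probability is at most $(1+2^{N+1})n^{-c-2}\le n^{-c-1}$. ∎

### 3.3 Reassembling the messages

The next lemma is deterministic and holds for arbitrary table entries.

**Lemma 5.** *From $T_a$ we can compute, in time $\operatorname{poly}(q)$, a list containing every $\ell$ with tag $a$ that satisfies (4) in all but at most $\alpha N$ layers.*

*Proof.* **Algorithm.** Form a graph $\Gamma$ on $V=[N]\times\mathbb F_q$. For $jj'\in F$, join $(j,b)$ to $(j',b')$ if each points to the other. That is, $T_a(j,b)$ gives the name $b'$ for layer $j'$, and $T_a(j',b')$ gives the name $b$ for layer $j$. Each vertex has at most one neighbour in any layer.

Consider assignments of unit vectors $(u_v)_{v\in V}$ that are orthonormal within each layer. Put

$$
d(v,v')=1-\langle u_v,u_{v'}\rangle=\tfrac12\|u_v-u_{v'}\|^2\in[0,2].
$$

Find such an assignment whose cost $\sum_{vv'\in\Gamma}d(v,v')$ is within $\alpha N$ of the minimum. This is a semidefinite program in the Gram matrix, which is all we need to compute. Within its affine space, the feasible set lies between the Frobenius balls of radii $1$ and $|V|$ about the identity. It can therefore be solved in time $\operatorname{poly}(q)$.

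For each starting vertex $v\in V$, select in every layer a vertex $v'$ minimizing $d(v,v')$. Read the first symbol of each selected table entry, and apply the Reed–Solomon decoder to these $N$ symbols. If it returns some $p_\ell$, add $\ell$ to the list.

**Analysis.** Fix $\ell$ as in the statement. Put $v_j=(j,h_j(\ell))$ and $W=\{v_1,\dots,v_N\}$. Call an edge of $F$ *good* if (4) holds at both ends, and *bad* otherwise. At most $8\alpha N$ edges are bad.

If $jj'$ is good, then $v_jv_{j'}$ is an edge of $\Gamma$, and no other edge between those two layers touches $W$. If $jj'$ is bad, at most two edges between those layers touch $W$. So at most $16\alpha N$ edges of $\Gamma$ leave $W$.

Suppose we replace all the vectors on $W$ by one new unit vector, orthogonal to all the old ones. The assignment remains feasible, because $W$ has one vertex per layer. Edges inside $W$ now cost $0$, edges leaving $W$ cost $1$, and all other costs are unchanged.

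This exchange cannot save more than $\alpha N$. Hence, in the computed assignment, the edges touching $W$ cost at most $17\alpha N$ in total. Adding at most $2$ for each bad edge gives

$$
\sum_{jj'\in F}d(v_j,v_{j'})\le33\alpha N .
$$

By (3) and averaging, some $v\in W$ satisfies

$$
\sum_j d(v,v_j)\le33\kappa\alpha N=N/16 .
$$

Thus $\langle u_v,u_{v_j}\rangle\ge3/4$ in all but at most $N/4$ layers. The squared inner products of $u_v$ with the orthonormal vectors of a layer sum to at most $1$, and $(3/4)^2>1/2$. So, starting from $v$, the algorithm selects $v_j$ in each of these layers.

The symbols it reads therefore differ from $p_\ell(1),\dots,p_\ell(N)$ in at most $N/4+\alpha N\le N/3$ places, and $\ell$ is listed. ∎

*Proof of Proposition 3.* Let $L$ be the union of the lists from Lemma 5 over the $k$ tags. The total time is $k\operatorname{poly}(q)=k\operatorname{polylog}n$. By Lemma 4 and a union bound, $L$ contains every heavy coordinate with probability at least $1-n^{-c}$. ∎

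## 4. The other results of Li and Nakos

Neither result below is needed for Theorem A. The first contains [LN, Theorem 1].

**Theorem B.** *There is a random complex matrix $\Phi$ with $O(k)$ rows such that every $k$-sparse $x\in\mathbb C^n$ is recovered from $|\Phi x|$, up to a global phase, with probability at least $1-k^{-c}$. The decoder is deterministic and takes time $O(k)$.*

*Proof.* By Lemma 1 it suffices to use linear measurements. We use peeling, as in invertible Bloom lookup tables [GM].

Choose independent uniform $\beta_\ell\in[1,2]$, and hash $[n]$ independently into each of $2c+2$ tables with $12k$ buckets. In each bucket, measure

$$
U=\sum\beta_\ell x_\ell\qquad\text{and}\qquad U'=\sum\ell\,\beta_\ell x_\ell .
$$

Almost surely, $\sum_{\ell\in S}(\ell-\ell_0)\beta_\ell x_\ell\ne0$ for all $\ell_0\in[n]$ and all $S\subseteq\operatorname{supp}x$ with $S\not\subseteq\{\ell_0\}$. Indeed, these are finitely many nonzero linear forms in $\beta$. So a bucket contains exactly one nonzero coordinate if and only if $U\ne0$ and $U'/U\in[n]$. That coordinate is $\ell=U'/U$, and $x_\ell=U/\beta_\ell$.

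Repeatedly recover such a coordinate, subtract it from its $2c+2$ buckets, and retest those buckets. With a queue, this takes time $O(k)$.

The process fails only if some $S\subseteq\operatorname{supp}x$ of size $r\ge2$ occupies at most $r/2$ buckets in every table. Insert the elements of a fixed $S$ into one table in order. At least $r/2$ must land in a bucket already used by $S$, which has probability at most $2^r(r/(12k))^{r/2}=(r/(3k))^{r/2}$. The failure probability is therefore at most

$$
\sum_{r=2}^k\binom kr\Bigl(\frac r{3k}\Bigr)^{(c+1)r}
\le\sum_{r=2}^k\Bigl(\frac r{3k}\Bigr)^{cr}
\le k\Bigl(\frac2{3k}\Bigr)^{2c}\le k^{-c}.
$$

Here we used $\binom kr\le(3k/r)^r$ and the fact that $(r/(3k))^r$ decreases on $[2,k]$. ∎

The second result removes the phase assumption from [LN, Corollary 1]. The matrix there is printed as real, but it comes from their Theorem 2 and is complex; a real matrix cannot distinguish $x$ from $\bar x$.

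**Corollary C.** *Let $0<\varepsilon\le1$. With $O((k/\varepsilon)\log n)$ phaseless measurements and time $(k/\varepsilon)\operatorname{polylog}n$, for every $x\in\mathbb C^n$ we can find, with probability at least $1-n^{-c}$, a vector $\tilde x$ such that*

$$
\min_\theta\|x-e^{i\theta}\tilde x\|_2\le(1+\varepsilon)\|x_{-k}\|_2 .
$$

*Proof.* This is the standard truncation argument; see [PW]. Apply Theorem A with parameter $K=\min\{n,\lceil5k/\varepsilon\rceil\}$. If $K=n$, recovery is exact. Otherwise, after rotating $x$, we have $\|x-\hat x\|_\infty\le\delta$, where $\delta^2=\varepsilon\|x_{-k}\|_2^2/(5k)$.

Let $S$ index the $2k$ largest entries of $\hat x$, and let $\tilde x$ be $\hat x$ restricted to $S$. Let $H$ index the $k$ largest entries of $x$. Put $r=|H\setminus S|\le k$ and $b=\min_{\ell\in S\setminus H}|x_\ell|$. Then $|S\setminus H|=k+r\ge2r$, and $|x_\ell|\le b+2\delta$ on $H\setminus S$. Hence

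$$
\begin{aligned}
\|x-\tilde x\|_2^2&\le2k\delta^2+\|x_{-k}\|_2^2+r(b+2\delta)^2-2rb^2\\
&\le\|x_{-k}\|_2^2+10k\delta^2\le(1+\varepsilon)^2\|x_{-k}\|_2^2 .\qquad∎
\end{aligned}
$$

## References

- **[ABFM]** B. Alexeev, A. S. Bandeira, M. Fickus, D. G. Mixon. Phase retrieval with polarization. *SIAM J. Imaging Sci.*, 2014. arXiv:1210.7752.
- **[AKKSTV]** S. Arora, S. Khot, A. Kolla, D. Steurer, M. Tulsiani, N. Vishnoi. Unique games on expanding constraint graphs are easy. STOC 2008.
- **[CBJC]** S. Cai, M. Bakshi, S. Jaggi, M. Chen. SUPER: Sparse signals with unknown phases efficiently recovered. ISIT 2014.
- **[CCF]** M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *Theoret. Comput. Sci.* 312, 2004.
- **[DHKLT]** I. Dinur, P. Harsha, T. Kaufman, I. Livni Navon, A. Ta-Shma. List decoding with double samplers. SODA 2019. arXiv:1808.00425.
- **[dKV]** E. de Klerk, F. Vallentin. On the Turing model complexity of interior point methods for semidefinite programming. *SIAM J. Optim.*, 2016. arXiv:1507.03549.
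- **[GLPS]** A. C. Gilbert, Y. Li, E. Porat, M. J. Strauss. For-all sparse recovery in near-optimal time. *ACM Trans. Algorithms*, 2017. arXiv:1402.1726.
- **[GLS]** M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1, 1981.
- **[GM]** M. T. Goodrich, M. Mitzenmacher. Invertible Bloom lookup tables. Allerton 2011.
- **[HLW]** S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 2006, 439–561.
- **[IVW1]** M. Iwen, A. Viswanathan, Y. Wang. Robust sparse phase retrieval made easy. *Appl. Comput. Harmon. Anal.*, 2017. arXiv:1410.5295.
- **[IVW2]** M. Iwen, A. Viswanathan, Y. Wang. Fast phase retrieval from local correlation measurements. *SIAM J. Imaging Sci.*, 2016. arXiv:1501.02377.
- **[LN]** Y. Li, V. Nakos. Sublinear-time algorithms for compressive phase retrieval. *IEEE Trans. Inform. Theory* 66(11), 2020. arXiv:1709.02917.
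- **[LNNT]** K. G. Larsen, J. Nelson, H. L. Nguyen, M. Thorup. Heavy hitters via cluster-preserving clustering. FOCS 2016. arXiv:1604.01357.
- **[N]** V. Nakos. Almost optimal phaseless compressed sensing with sublinear decoding time. ISIT 2017. arXiv:1701.06437.
- **[PW]** E. Price, D. P. Woodruff. $(1+\varepsilon)$-approximate sparse recovery. FOCS 2011.
- **[WB]** L. R. Welch, E. R. Berlekamp. Error correction for algebraic block codes. U.S. Patent 4,633,470, 1986.
- **[YPB]** Ç. Yapar, V. Pohl, H. Boche. Fast compressive phase retrieval from Fourier measurements. arXiv:1410.7351, 2014.
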